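\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,booktabs,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\KMW}[1]{\mathbf K^{\mathrm{MW}}_{#1}}
\newcommand{\KM}[1]{\mathbf K^{\mathrm M}_{#1}}
\newcommand{\I}{\mathbf I}
\newcommand{\ZA}{\mathbf Z_{\A^1}}
\newcommand{\HT}{\mathbf H_T}
\newcommand{\CellC}{\mathbf C^{\mathrm{cell}}}
\newcommand{\CellH}{\mathbf H^{\mathrm{cell}}}
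\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\sw}{\mathsf w}
\newcommand{\sz}{\mathsf z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\title[The motivic Bruhat complex up to homotopy]
{The motivic Bruhat complex up to homotopy:\\
Steenrod squares and a correction in type $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Liu computed the differential of the cellular $\A^1$-chain
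complex of a split simply connected group in characteristic zero. We
extend their formula to split reductive groups in every
characteristic. We then determine the chain homotopy type of the
complex, integrally, for every split simple simply connected group over
every perfect field. Apart from explicit summands of order three and
five, the answer has one Milnor--Witt sheaf for each basis element of
the mod two cohomology of the complex group. Outside type $E$ its
differential is $h\Sq^1+\eta\Sq^2$, suitably lifted to the integers. For
$E_6$, $E_7$ and $E_8$ no formula of that shape exists, and we find the
one additional operator that is needed. This gives the cellular
$\A^1$-homology sheaves in all degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Bruhat decomposition of a split algebraic group yields a finite
complex of sheaves, which computes the cohomology of the group with
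coefficients in any strictly $\A^1$-invariant sheaf. The complex is
large: for $E_8$ it has more than $10^{11}$ Milnor--Witt summands. In
this paper we identify it up to chain homotopy, in terms of the
classical cohomology of Lie groups.

Let $k$ be a perfect field of any characteristic. Let $G$ be a pinned
split reductive $k$-group with Borel subgroup $B=TU$ and Weyl group $W$,
and put $r=\dim T$. We write $|a|$ for the length of $a\in W$, and
$\HT=\ZA[T]$ for the free strictly $\A^1$-invariant sheaf on $T$. Morel
and Sawant \cite{MS} constructed the cellular complex
\[
 \CellC_0(G)=\HT,\qquad
 \CellC_p(G)=\bigoplus_{|a|=p}\KMW p\otimes\HT\,e_a\quad(p\geq1).
\]
For simply connected $G$ they computed its differentials in degrees at
most two, and from these the sheaf $\CellH_1(G)=\pi_1^{\A^1}(G)$. Liu
and Liu \cite[Theorem~5.12]{LL} found the differential in all degrees,
for $G$ semisimple and simply connected and $k$ of characteristic zero.
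They compute the homology of some real realizations, and they point out
that this does not give the homology sheaves.

\subsection*{Main results}

The first result removes both hypotheses from the boundary formula. Fix
a reduced word for each element of $W$. Suppose that deleting the $q$-th
letter from the word for $a$ leaves a reduced word for $b$. Then
$a=bs_\gamma$ for a positive root $\gamma$, and we put
\[
 \lambda=\gamma^\vee,\qquad \sigma=1-\operatorname{ht}(\gamma^\vee).
\]
Let $\vartheta=\pm1$ be the Jacobian comparing the integral charts of
$BbB/B$ given by the deleted word and by the chosen word.

\begin{theorem}\label{thm:boundary}
For every split reductive $G$ and every perfect $k$, with the
orientations of Section~\ref{sec:boundary},
\begin{equation}\label{eq:boundary}
 \partial\bigl((u)x\otimes[t]\,e_a\bigr)=
 \sum_{q}\ang{(-1)^{q-1}\vartheta}
 \bigl(\ang{u^\sigma}x\otimes[\lambda(u)t]-x\otimes[t]\bigr)e_b .
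\end{equation}
The sum runs over the reduced deletions. Here $x$ is a section of
$\KMW{|a|-1}$, or an integer if $|a|=1$.
\end{theorem}

Now let $G$ be simple and simply connected. A natural associated graded
algebra of $H^*(G(\mathbb C);\F_2)$ is
\[
 \cH=\CH^*(G)/2\otimes\Lambda(X_{d_1},\dots,X_{d_r}),
\]
where $X_d$ is a transgressive generator of topological degree $2d-1$.
We give $X_d$ the bidegree $(d-1,d)$ and a Chow class of codimension $d$
the bidegree $(d,d)$. The two entries are called \emph{degree} and
\emph{weight}. Let $\beta$ and $\delta$ be the derivations of $\cH$ that
agree with $\Sq^1$ and $\Sq^2$ on the Chow classes and on the $X_d$.
They have bidegrees $(1,0)$ and $(1,1)$, and both have square zero. They
are listed for all types in Section~\ref{sec:steenrod}.

Choose a bigraded lattice $N$ with $N/2=\cH$. A \emph{split lift} of
$\beta$ or $\delta$ is a square-zero lift to $N$, of the same bidegree,
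with torsion-free cohomology. Choose any split lifts $\tilde\beta$ and
$\tilde\delta$; no compatibility between them is required. Put
$\rho=(-1)\in K_1^{\mathrm{MW}}(k)$ and $h=2+\eta\rho$. Define a complex
of sheaves by
\[
 \mathbf M_0=\Z,\qquad
 \mathbf M_p=\bigoplus_n\operatorname{Hom}(N^{p,n},\KMW n)\quad(p\geq1),
\]
with differential the transpose of
\begin{equation}\label{eq:model}
 h\tilde\beta+\eta\tilde\delta+\eta\theta .
\end{equation}
The operator $\theta$ is zero outside type $E$, and is defined below in
type $E$.

Odd torsion is recorded separately. Let
$P_0=\prod_d(1+s^{d-1}y^d)$, where $d$ runs over the degrees of $W$. For
an odd prime $\ell$ put
\begin{equation}\label{eq:odd-series}
 P_\ell=P_0\prod_{d\in J_\ell}
 \frac{(1+s^{d-1}y^d)\,(1-(sy)^{\ell d})}
      {(1+s^{\ell d-1}y^{\ell d})\,(1-(sy)^d)},\qquad
 \frac{P_\ell-P_0}{1+s}=\sum_{p,n}o_\ell(p,n)s^py^n .
\end{equation}
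Here $J_3=\{4\}$ for $F_4,E_6,E_7$, while $J_3=\{4,10\}$ and $J_5=\{6\}$
for $E_8$. In all other cases $J_\ell$ is empty. Let $\mathbf O$ be the
direct sum of $o_\ell(p,n)$ copies of
\[
 \ell_\eps=1+\tfrac{\ell-1}2h:\ \KMW n\longrightarrow\KMW n,
\]
placed in degrees $p+1$ and $p$, over all $\ell,p,n$.

\begin{theorem}\label{thm:main}
Let $G$ be split, simple and simply connected over a perfect field.
There is a chain homotopy equivalence
\[
 \CellC_*(G)\simeq\mathbf M\oplus\mathbf O .
\]
In types $E_6$, $E_7$ and $E_8$, the complex $\mathbf M$ cannot be
replaced by one whose differential is $hA_1+\eta A_2$ with integer
matrices $A_1,A_2$.
\end{theorem}

Section~\ref{sec:homology} reads off the homology. Outside type $E$,
each sheaf $\CellH_p(G)$ is an extension of two direct sums of standard
sheaves, with multiplicities given by the kernels and images of $\beta$
and $\delta$. In type $E$ two further short complexes occur. For
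example, the homology of $G_2$ in degrees $0,\dots,6$ is
\[
 \Z,\quad\KM2,\quad0,\quad\KMW3[h]\oplus\I^5,\quad\KM5[2],\quad
 2\KM6,\quad\KMW8 .
\]
Here $\I^n$ is the $n$-th power of the fundamental ideal, and $[x]$
after a sheaf denotes the kernel of $x$.

A semisimple simply connected group is a product of simple ones, and its
complex is the tensor product of theirs. Theorem~\ref{thm:main}
therefore covers all the groups of \cite{LL}. For other isogeny types we
prove only Theorem~\ref{thm:boundary}.

\subsection*{The type \texorpdfstring{$E$}{E} operator}

Let $Y_d$ be the Chow generators of Section~\ref{sec:steenrod}. In type
$E$, the cohomology $H(\cH,\delta)$ has as a basis the squarefree
monomials in
\[
 \su=X_2X_3,\qquad\sv=Y_3,\qquad\sw=X_5
\]
and in the following classes $\sz$ of odd degree:
\begin{equation}\label{eq:z}
\begin{array}{lll}
\toprule
 &\text{classes }\sz&\text{degrees}\\
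\midrule
E_6&X_{12},\ X_8X_9&11,15\\
E_7&Y_5,\ Y_9,\ X_{12},\ X_{14},\ X_8X_9&5,9,11,13,15\\
E_8&X_{12},\ X_8X_9,\ Y_{15}+Y_5^3,&11,15,15,\\
   &Y_5^2Y_9,\ Y_3^6Y_5,\ X_{14}X_{15}&19,23,27\\
\bottomrule
\end{array}
\end{equation}
The bidegrees of $\su,\sv,\sw$ are $(3,5),(3,3),(4,5)$. Write
$N=N'\oplus N''$, where $\tilde\delta N'=0$ and $N''$ is an acyclic
subcomplex for $\tilde\delta$. Choose a basis of $N'$ that lifts the
monomials. Then $\theta$ is zero on $N''$, and for each monomial $Z$ in
the classes $\sz$,
\begin{equation}\label{eq:theta}
 \theta(\su Z)=\rho\,\sw Z,\qquad
 \theta(\sv Z)=\eta\,\sw Z,\qquad
 \theta(\su\sv Z)=\rho\,\sv\sw Z-\eta\,\su\sw Z .
\end{equation}
It vanishes on the remaining monomials. Thus $\theta$ is a Koszul
differential on the pair $(\rho,\eta)$.

\subsection*{Relation to previous work}

The shape of \eqref{eq:boundary}, its rank-one identity and its real
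specialization are due to Liu and Liu \cite{LL}. Our proof replaces
their tubular charts by a transverse slice. For flag varieties in
characteristic different from two, their paper \cite{LLflag} restricts
to a root curve in a similar way, and expresses the homology through
Smith normal forms. That method depends on every matrix entry being an
integer multiple of $\eta$, which fails for the group.

The closest results to Theorem~\ref{thm:main} are Peng's decompositions
of the Milnor--Witt motives of symplectic groups and of Stiefel
varieties, including $SL_n$ \cite{Peng1,Peng2}. In types $A$ and $C$ our
theorem is their cellular counterpart. These are exactly the types with
$\beta=0$. We know of no earlier determination for the spin groups or
the exceptional groups.

Separating a Milnor--Witt computation into a Milnor part and a Witt part
goes back to Morel \cite{Mor04}; for flag varieties see
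\cite{Yang,HMW}. Our Milnor part is the Koszul complex studied by Kac
\cite{Kac}. The Steenrod operations are taken from Ishitoya--Kono--Toda
\cite{IKT} and Duan--Zhao \cite{DZ}. Calculations of $\Sq^2$-cohomology
related to those below occur in work on the $KO$-theory of $G/T$
\cite{KO,Yag}, which we do not use.

\section{Cellular chains and Milnor--Witt coefficients}\label{sec:prelim}

We work in the abelian category of strictly $\A^1$-invariant sheaves,
with the conventions of \cite{MS,Mor12}. Equality of morphisms and
exactness can be tested on fields. For $m,n\geq1$,
\[
 \KMW m\otimes\KMW n=\KMW{m+n},\qquad
 \operatorname{Hom}(\KMW m,\KMW n)=K^{\mathrm{MW}}_{n-m}(k).
\]
Symbols commute up to $\eps=-\ang{-1}=1-h$. We have
$\ang u=1+\eta(u)$, $(u)^2=\rho(u)$ and $(u^n)=n_\eps(u)$.

We use two facts about Thom spaces; see \cite[Section~2]{MS} and
\cite{MV}. Homotopy purity is natural for transverse maps of smooth
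closed pairs. For a trivialized bundle of rank $p\geq1$ on $Y$, the
$p$-th reduced $\A^1$-homology of the Thom space is
$\KMW p\otimes\ZA[Y]$, and a change of frame of determinant $g$ sends
$x\otimes[y]$ to $\ang{g(y)}x\otimes[y]$. We normalize these
identifications inductively, so that the connecting map of the triple
\[
 \A^p\supset\A^p\smallsetminus0\supset
 \A^p\smallsetminus(\text{first axis})
\]
is $(u)x\mapsto x\otimes([u]-[1])$.

All our matrices have entries in the commutative graded ring
\[
 R=\Z[\eta,\rho]/(\eta h,\rho h),\qquad \deg\rho=1,\quad\deg\eta=-1.
\]
It maps to the centre of $K_*^{\mathrm{MW}}(k)$. Put
\[
 R'=R/h=\Z[\eta,\rho]/(2+\eta\rho),\qquad\m=(\eta,\rho)\subset R'.
\]
The ring $R'$ is a domain, and
\[
 R'/\eta=\F_2[\rho],\quad R'/\rho=\F_2[\eta],\quad R'/\m=\F_2,\quad
 R'[\tfrac12]=\Z[\tfrac12][\rho^{\pm1}].
\]
Let $R\to\Z$ kill $\eta$ and $\rho$. Since $hR=\Z h$, there is an exact
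sequence
\begin{equation}\label{eq:square}
 0\longrightarrow R\longrightarrow\Z\oplus R'\longrightarrow\F_2
 \longrightarrow0 .
\end{equation}
The map $R\to K^{\mathrm{MW}}_*(\R)$ is injective, because homogeneous
elements are detected by the rank and by the signature
$(\rho,\eta)\mapsto(1,-2)$.

A \emph{weighted complex} over one of these rings is a bounded complex
of finite free modules with a weight attached to each basis vector. In a
chain complex, a coefficient from weight $m$ to weight $n$ must have
degree $n-m$. Cochain complexes carry the transposed convention. All
maps, homotopies and lifts below are homogeneous. A quasi-isomorphism of
weighted complexes is a homotopy equivalence. Replacing each generator
of weight $n\geq1$ by $\KMW n$ is an additive functor from weighted
chain complexes over $R$ with positive weights to complexes of sheaves.

\begin{lemma}\label{lem:lifts}
A homogeneous differential on a finite bigraded $\F_2$-space has a split
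lift. Any two split lifts are isomorphic by a map that is the identity
modulo $2$.
\end{lemma}

\begin{proof}
Call the differential $d$, and choose a basis $\{a_i,da_i,c_j\}$ with
$dc_j=0$. It defines a split lift. Given another split lift
$(N,\tilde d)$, use the surjectivity of $GL_n(\Z)\to GL_n(\F_2)$ to lift
the $a_i$ to a basis of $N/\ker\tilde d$, and the $c_j$ to cocycles
forming a basis of the cohomology. Then $\{a_i,\tilde da_i,c_j\}$ is a
basis of $N$.
\end{proof}

\section{The Bruhat boundary in every characteristic}\label{sec:boundary}

In this section $G$ is split reductive. The pinning defines it over
$\Z$, together with root subgroups $x_{\pm\alpha_i}$ and the images
$n_i$ of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$
under the rank-one maps $SL_2\to G$. The $n_i$ satisfy the braid
relations, so they define a lift $n_a$ of each $a\in W$.

We use the strata $G_a=U^-n_aTU$, of codimension $|a|$. Left translation
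by a lift of the longest element carries them to the strata of
\cite{MS}. The projection $G_a\to T$ identifies $\ZA[G_a]$ with $\HT$.
For the chosen word $(i_1,\dots,i_p)$ of $a$, put
\[
 g(z)=x_{\alpha_{i_1}}(z_1)n_{i_1}\cdots x_{\alpha_{i_p}}(z_p)n_{i_p}.
\]
The map $z\mapsto g(z)B$ is an isomorphism $\A^p\to BaB/B$ over $\Z$.
Its derivative at $0$ frames the normal space of the affine space
$B^-aB/B$ at $aB$. The determinant of this frame extends uniquely to a
trivialization of the normal determinant, and we pull that back to
$G_a$. Two reduced words give determinants that differ by a unit of
$\Z$. This is the sign $\vartheta$; its value on each braid move is
listed in \cite[Proposition~2.6]{LL}.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Consider the slice
\[
 F:\A^p\times T\longrightarrow G,\qquad F(z,t)=g(z)t .
\]
It is transverse to every stratum, because $BaB/B$ is a $B$-orbit and
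$\operatorname{Lie}B+\operatorname{Lie}B^-=\operatorname{Lie}G$. The
torus acts linearly on $\A^p=BaB/B$. Its weights are distinct positive
roots, so they are pairwise linearly independent. Hence a stable
subscheme of dimension zero is supported at the origin, and one of
dimension one lies in the union of the axes.

Fix $q$, put $\alpha=\alpha_{i_q}$, and write $a=a's_\alpha a''$ by
cutting the word at that letter. The roots $a'\alpha$ and
$\gamma=a''^{-1}\alpha$ are positive. In $SL_2$ one has
\begin{equation}\label{eq:rank-one}
 x_\alpha(u)n_{i_q}=x_{-\alpha}(u^{-1})\,x_\alpha(-u)\,\alpha^\vee(u).
\end{equation}
So at the point $u\neq0$ of the $q$-th axis, $F$ takes its value in
\[
 U^-\,n_{a'}n_{a''}\,\gamma^\vee(u)t\,U .
\]
It follows that the preimage of the codimension $p$ strata is
$0\times T$. The preimage of the codimension $p-1$ strata consists of
the punctured axes belonging to reduced deletions, multiplied by $T$.
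For such a deletion $n_{a'}n_{a''}=n_b$, and the map to the torus
coordinate of $G_b$ is $(u,t)\mapsto\lambda(u)t$.

By naturality of purity, we may compute $\partial$ on the $a$-summand in
$\A^p\times T$ and then apply $F$. To find the component along the
$q$-th axis, move the $q$-th coordinate to the front. This permutation
has determinant $(-1)^{q-1}$. In the normal frame
$(\partial/\partial z_\nu)_{\nu\neq q}$, the component is therefore
\begin{equation}\label{eq:axis}
 (u)x\otimes[t]\longmapsto
 \ang{(-1)^{q-1}}x\otimes\bigl([u,t]-[1,t]\bigr).
\end{equation}
It remains to show that this frame has determinant $\vartheta u^\sigma$
in the orientation of $G_b$.

Define $g'(y)$ like $g(y)$, but with $x_{-\alpha}(y_q)$ as the $q$-th
factor. By \eqref{eq:rank-one}, for $z_q\neq0$ we have $g(z)B=g'(y)B$,
where $y_\nu=z_\nu$ for $\nu<q$ and $y_q=z_q^{-1}$. The last $p-q$
coordinates are transformed by the action of
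$x_\alpha(-z_q)\alpha^\vee(z_q)$ on $Ba''B/B$. Both factors fix the
origin $a''B$, since $\gamma>0$. On the tangent space there, the
unipotent factor has determinant $1$. The torus factor has determinant
$z_q^{\ang{\chi,\alpha^\vee}}$, where $\chi$ is the sum of the tangent
weights. If $\varpi$ is half the sum of the positive roots, then
$\chi=\varpi-a''\varpi$, and
$\ang{\chi,\alpha^\vee}=1-\ang{\varpi,\gamma^\vee}=\sigma$.

The map $y\mapsto g'(y)B$ sends the whole $y_q$-axis into $B^-bB/B$.
Along it, the vectors $(\partial/\partial y_\nu)_{\nu\neq q}$ form a
normal frame. For $y_q\neq0$ this follows from the coordinate change
above, and at $y_q=0$ they are the frame of the deleted word. Their
determinant is a unit on $\A^1$, so it is the constant $\vartheta$. Thus
the $z$-frame has determinant $\vartheta u^\sigma$, and applying $F$ to
\eqref{eq:axis} gives \eqref{eq:boundary}.
\end{proof}

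\begin{remark}
In \cite{LL} the sign is written as $(-1)^{q-1}$ times a permutation of
$\KMW1$-factors. That permutation acts by $\eps^{q-1}$, and the product
of the two is our $\ang{(-1)^{q-1}}$.
\end{remark}

\section{The universal complex and its specializations}\label{sec:universal}

From now on $G$ is simple and simply connected. The simple coroots
identify $T$ with $\Gm^r$. We write $\lambda=\sum\lambda_i\alpha_i^\vee$,
and $\omega_i$ for the fundamental weights. There is a decomposition
\[
 \CellC_p(G)=\bigoplus_{|a|=p}\ \bigoplus_{S\subset\{1,\dots,r\}}
 \KMW{p+|S|}\,\xi_Se_a ,
\]
except that the term with $p=0$ and $S=\varnothing$ is $\Z$. That term
is a direct summand of the complex. The $S$-component of $x\otimes[t]$
is $x\prod_{i\in S}(t_i)$, with the factors in increasing order.

\begin{proposition}\label{prop:universal}
The matrices of $\CellC_*(G)$ come from a weighted complex $\cC$ over
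$R$ that is independent of $k$. Its basis vector $\xi_Se_a$ has weight
$|a|+|S|$.
\begin{enumerate}
\item Up to a sign in each degree, $\operatorname{Hom}_R(\cC,\Z)$ is the
Koszul complex
\[
 \CH^*(G/B)\otimes\Lambda(\tau_1,\dots,\tau_r),\qquad d_0\tau_i=\omega_i.
\]
\item Put $\cA=R'[\xi_1,\dots,\xi_r]/(\xi_i^2-\eta\xi_i)$ and
$c_i=1+\rho\xi_i$, so that $c_i^2=1$. Then $\cC/h$ is a complex of free
$\cA$-modules on the $e_a$. The coefficient of a cover is
\begin{equation}\label{eq:witt-entry}
 (-1)^{q-1}\vartheta\,\rho^{-1}
 \Bigl((-1)^\sigma\prod_ic_i^{\lambda_i}-1\Bigr).
\end{equation}
Modulo $\rho$ this is $\sigma\eta+\sum_i\lambda_i\xi_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Expand the components of \eqref{eq:boundary} by means of
\[
 (u^nt_i)=(t_i)+n_\eps(u)+\eta\,n_\eps(u)(t_i),\qquad
 \ang{u^\sigma}=1+\eta\,\sigma_\eps(u).
\]
The terms without $(u)$ cancel. In the others, move $(u)$ to the front
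and use $(u)^2=\rho(u)$. The result is a combination of the elements
$(u)x\prod_{i\in S}(t_i)$, with coefficients in $R$ that do not depend
on $k$. The matrices have square zero over $R$, because $R$ embeds in
$K_*^{\mathrm{MW}}(\R)$.

For $\eta=\rho=0$ the expansion is
$\partial(\xi_Se_a)=(-1)^{|a|-1}\sum_b(\lambda\wedge\xi_S)e_b$. Its
transpose is the Koszul differential, by Chevalley's formula for
multiplying a Schubert class by $\omega_i$.

Modulo $h$ the symbols commute, $\ang{-1}=-1$, and $n_\eps$ is $0$ or
$1$ according to the parity of $n$. The class $[t]$ becomes
$\prod_i(1+(t_i)\xi_i)$, and the relation $\xi_i^2=\eta\xi_i$ expresses
the group law. A cover acts, up to its sign, by $f((u))-f(0)$, where
$f(v)=(1+\sigma_\eps\eta v)\prod_i(1+(\lambda_i)_\eps v\xi_i)$. Since
$(u)^2=\rho(u)$, this equals $(u)\,\rho^{-1}(f(\rho)-f(0))$, which gives
\eqref{eq:witt-entry}.
\end{proof}

Let $\cB=\operatorname{Hom}_R(\cC,R')$. Let $K$ be a maximal compact
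subgroup of the split real group $G(\R)$ of the same type. By a
\emph{product} on a complex we mean a chain map from its tensor square
to itself; associativity is not required.

\begin{proposition}\label{prop:product}
At $(\rho,\eta)=(1,-2)$ the complex $\cB$ computes $H^*(K;\Z)$. It has a
product that induces the cup product under this specialization, with any
coefficients. Modulo $\m$ this product is that of
$\CH^*(G/B)/2\otimes\Lambda(\tau_1,\dots,\tau_r)$.
\end{proposition}

\begin{proof}
Let $M=T[2](\R)$, with generators $c_i=\alpha_i^\vee(-1)$. Filter
$G(\R)$ by the codimension of the strata. The relative homology of the
$p$-th step is concentrated in degree $p$ and is free over $\Z[M]$ on
the $e_a$. The resulting complex $(P,\partial_P)$ is thus
$\Z[M]$-homotopy equivalent to the singular complex of $G(\R)$. The
proof of Theorem~\ref{thm:boundary} applies to real points, with
$[u]-[1]$ replaced by the difference of the two components of
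$\R^\times$. It shows that the entries of $\partial_P$ are $\rho$ times
\eqref{eq:witt-entry}; compare \cite[Theorem~6.6]{LL}. Hence
\[
 \cC/h=\bigl(\cA\otimes_{\Z[M]}P,\ \rho^{-1}\partial_P\bigr).
\]
At $(1,-2)$ the algebra $\cA$ becomes $\Z[M]$, which proves the first
claim.

The Alexander--Whitney map gives an $M$-equivariant diagonal
$P\to P\otimes P$. The diagonal of $\Z[M]$ extends to $\cA$ by
\[
 \xi_i\longmapsto\xi_i\otimes1+1\otimes\xi_i+\rho\,\xi_i\otimes\xi_i .
\]
Together they give a homogeneous diagonal on $\cA\otimes_{\Z[M]}P$. It
commutes with $\partial_P$, and so with $\rho^{-1}\partial_P$, because
$\rho$ is not a zero divisor. Its transpose is the required product.

Modulo $\m$, the $c_i$ become $1$ and the $\xi_i$ become primitive. The
product is then that of
$H^*((G/B)(\R);\F_2)\otimes\Lambda(\tau_1,\dots,\tau_r)$, with the real
Schubert classes as basis of the first factor. The Borel--Haefliger
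cycle map \cite{BH} is a ring homomorphism that matches the Schubert
classes, so that factor is $\CH^*(G/B)/2$.
\end{proof}

The groups $K$ are $SO(n)$ for $SL_n$ and $U(n)$ for $Sp_{2n}$. In the
other cases $K$ has the following double cover:
\[
\begin{array}{ll@{\qquad}ll}
\toprule
\Spin_n&\Spin\lfloor n/2\rfloor\times\Spin\lceil n/2\rceil&E_6&Sp(4)\\
G_2&SU(2)\times SU(2)&E_7&SU(8)\\
F_4&Sp(3)\times Sp(1)&E_8&\Spin(16)\\
\bottomrule
\end{array}
\]
In particular $H^*(K;\Z[\frac12])$ is free of rank $2^{\rk K}$.

\section{The Steenrod data}\label{sec:steenrod}

We recall the following classical results \cite{Kac,IKT}; see also
\cite[Sections~2 and~3]{DZ}. For a prime $\ell$, the kernel of
\[
 \F_\ell[\omega_1,\dots,\omega_r]\longrightarrow\CH^*(G/B)/\ell
\]
is generated by a regular sequence of $r$ polynomials. An element
$f=\sum g_i\omega_i$ of this kernel defines a Koszul class
$X_f=[\sum g_i\tau_i]$. The cohomology of the Koszul complex modulo
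$\ell$ is the exterior algebra over $\CH^*(G)/\ell$ on the classes of
the $r$ generators. It is the page $E_3=E_\infty$ of the Leray spectral
sequence of $G(\mathbb C)\to(G/B)(\mathbb C)$. The Chow classes and the
$X_f$ lie canonically in $H^*(G(\mathbb C);\F_\ell)$, where $X_f$
transgresses to $f$. For $\ell=2$ the Koszul cohomology is $\cH$, and
$\Sq^2X_f=X_{\Sq^2f}$.

The data at $\ell=2$ are as follows; see \cite{IKT} for the spin groups
and \cite[Theorem~1]{DZ} for the exceptional groups. Any $X_d$ or $Y_d$
that is not listed is zero.
\[
\begin{array}{lll}
\toprule
G&\text{indices of the }X_d&\CH^*(G)/2\\
\midrule
SL_n&2,3,\dots,n&\F_2\\
Sp_{2n}&2,4,\dots,2n&\F_2\\
\Spin_n,\ n\geq7&2,\dots,\lfloor n/2\rfloor,\text{ and a class }X'
   &\text{see below}\\
G_2&2,3&\Lambda(Y_3)\\
F_4&2,3,8,12&\Lambda(Y_3)\\
E_6&2,3,5,8,9,12&\Lambda(Y_3)\\
E_7&2,3,5,8,9,12,14&\Lambda(Y_3,Y_5,Y_9)\\
E_8&2,3,5,8,9,12,14,15&\F_2[Y_3,Y_5]/(Y_3^8,Y_5^4)\\
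   &&\quad{}\otimes\Lambda(Y_9,Y_{15})\\
\bottomrule
\end{array}
\]
In every type, $\delta X_d=(d-1)X_{d+1}$. In types $A$ and $C$, $\beta=0$.

For $\Spin_n$, the Chow ring has as a basis the squarefree monomials in
the $Y_d$, where $2d<n$ and $d$ is not a power of $2$. The weight of
$X'$ is the power of two $m$ with $m<n\leq2m$. One has
\begin{gather*}
 Y_d^2=Y_{2d},\qquad\delta Y_d=dY_{d+1},\qquad\delta X'=0,\\
 \beta X_d=Y_d,\qquad\beta X'=\sum_{i<j,\ i+j=m}Y_iY_j .
\end{gather*}

For the exceptional groups, $\beta X_2=0$ and $\beta X_d=Y_d$ for
$d=3,5,9,15$. Moreover
\begin{gather*}
 \beta X_8=Y_3Y_5,\qquad\beta X_{12}=Y_3Y_9+Y_3^4,\qquad
 \beta X_{14}=Y_5Y_9,\\
 \delta Y_3=0,\qquad\delta Y_5=Y_3^2,\qquad\delta Y_9=Y_5^2,\qquad
 \delta Y_{15}=Y_3^2Y_5^2 .
\end{gather*}
Our $Y_{15}$ is $x_{30}+x_6^2x_{18}$ in \cite{DZ}. To obtain the last
line, note that the formulas of \cite{DZ} and the Adem relations make
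$Y_3,Y_5,Y_9,Y_{15}$ the topological squares of $X_2,X_3,X_5,X_8$. Then
apply $\Sq^2(x^2)=(\Sq^1x)^2$.

\begin{lemma}\label{lem:milnor}
The integral Koszul complex is homotopy equivalent to the direct sum of
$(N,2\tilde\beta)$ and $o_\ell(p,n)$ copies of $\ell:\Z\to\Z$ in degrees
$p,p+1$ and weight $n$. The equivalence can be chosen to induce the
identity on $\cH$.
\end{lemma}

\begin{proof}
The Bockstein of the Koszul complex at $\ell$ is a derivation that
vanishes on Chow classes. It agrees on $X_f$ with the topological
Bockstein. Indeed, suppose $\sum g_i\omega_i=\ell g$ in $\CH^*(G/B)$.
Choose integral cocycles for these classes, a cochain $e$ with
$\sum g_i\omega_i=\ell g+de$, and cochains $\tau_i$ on $G(\mathbb C)$
with $d\tau_i=\omega_i$. Then $\sum g_i\tau_i-e$ represents $X_f$ modulo
$\ell$, and its coboundary is $\ell g$.

The ring $\CH^*(G)/\ell$ is a truncated polynomial algebra on
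Bocksteins of some of the $X_f$. For $\ell=2$ this is visible above. For
odd $\ell$ it is in \cite[Theorem~1]{DZ}, which also shows that the
Koszul cohomology has Poincar\'e polynomial $P_\ell$. Subtracting
suitable Chow multiples of these $X_f$ from the other exterior
generators makes the latter into cocycles. The Bockstein complex is then
a tensor product of $r$ complexes with two-dimensional cohomology. The
rational Koszul cohomology has Poincar\'e polynomial $P_0$, and so has
dimension $2^r$ too. Hence the integral cohomology has no element of
order $\ell^2$.

Now decompose the integral complex, up to homotopy, into copies of $\Z$
and of $\ell:\Z\to\Z$ with $\ell$ prime. The odd summands are counted by
\eqref{eq:odd-series}. On the rest, the differential is twice a split
lift of $\beta$, and Lemma~\ref{lem:lifts} applies.
\end{proof}

\begin{lemma}\label{lem:delta}
The differential of $\cB/\rho$ is $d_0+\eta d_1$, where $d_1$ induces
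$\delta$ on $\cH$.
\end{lemma}

\begin{proof}
Let $V$ be the complex opposite Schubert variety indexed by $b$. It is
smooth in codimension one, so $\Sq^2[V]$ is the image of the first Chern
class of its normal bundle. By the proof of Theorem~\ref{thm:boundary},
our trivialization of the normal determinant has order $\pm\sigma$ along
the divisor indexed by a cover $a$. So $\sigma$ is the corresponding
matrix entry of $\Sq^2$.

Proposition~\ref{prop:universal}(2) and Chevalley's formula now give
\[
 d_1(y\tau_S)=\Bigl(\Sq^2y+\sum_{i\in S}\omega_iy\Bigr)\tau_S .
\]
This formula also defines a derivation of
$\F_2[\omega_i]\otimes\Lambda(\tau_i)$, which commutes with $d_0$ on
generators and hence everywhere. Therefore $d_1X_f=X_{\Sq^2f}$.
\end{proof}

\begin{lemma}\label{lem:count}
Outside type $E$, $\dim H(\cH,\delta)\leq2^{\rk K}$. In type $E$, the
squarefree monomials in $\su,\sv,\sw$ and the classes \eqref{eq:z} form
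a basis of $H(\cH,\delta)$.
\end{lemma}

\begin{proof}
The complex $\cH$ is the tensor product of its Chow part and its
exterior part. An exterior algebra on $X$ and $\delta X\neq0$ has
cohomology with basis $1,\ X\,\delta X$. For $SL_n$, $Sp_{2n}$, $G_2$
and $F_4$ this gives the dimensions $2^{\lfloor n/2\rfloor}$, $2^n$,
$2^2$ and $2^4$.

For $\Spin_n$ the exterior part contributes $2^{\lfloor n/4\rfloor+1}$.
Filter the Chow part by the number of factors $Y_d$. The associated
graded algebra is exterior. It is a tensor product of complexes with
two-dimensional cohomology, one for each odd $d$ with $3\leq d<n/2$.
There are $\lfloor(n+1)/4\rfloor-1$ such $d$. The bound follows, since
$\rk K=\lfloor n/4\rfloor+\lfloor(n+1)/4\rfloor$.

In type $E$ the exterior part is treated in the same way. On the Chow
part, $\delta=0$ for $E_6$ and $E_7$. For $E_8$, multiplication
identifies the Chow part with the tensor product of the four
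subcomplexes spanned by
\[
 \{1,Y_3\},\quad\{Y_3^{2i}Y_5^j\}_{i\leq3,\,j\leq1},\quad
 \{Y_5^{2i}Y_9^j\}_{i,j\leq1},\quad\{1,Y_{15}+Y_5^3\}.
\]
Their cohomology in positive degree is spanned by $Y_3$, $Y_3^6Y_5$,
$Y_5^2Y_9$ and $Y_{15}+Y_5^3$, respectively.
\end{proof}

\section{The Witt complex at the prime two}\label{sec:witt}

In this section everything is localized at $2$. Every homogeneous
element of $R'_{(2)}$ outside $\m$ is a unit. So Nakayama's lemma holds
for finite graded modules. Gaussian elimination splits each weighted
complex into a contractible complex and a \emph{minimal} one, whose
matrices have entries in $\m$. A product passes to the minimal summand
by inclusion and projection.

Let $\cE$ be the minimal summand of $\cB$. Then $\cE/\m=\cH$ as an
algebra.

\begin{lemma}\label{lem:divisible}
The differential of $\cE$ is $\eta D$. The operator $D$ has square zero,
satisfies the Leibniz rule, and reduces to $\delta$ modulo $\m$.
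\end{lemma}

\begin{proof}
In $\cC$, the coefficient from $\xi_Se_a$ to $\xi_{S'}e_b$ has degree
$|S'|-|S|-1$. In $R'/\eta=\F_2[\rho]$ there is nothing of negative
degree. So the differential of $\cB/\eta$ agrees with $d_0$ on elements
$y\tau_{S'}$ with $|S'|\leq1$. Hence the Chow classes and the $X_f$ lift
to $H(\cB/\eta)$. They generate $\cH$, so $H(\cB/\eta)\to\cH$ is onto by
Proposition~\ref{prop:product}.

By Nakayama's lemma, $\cE/\eta$ is therefore generated by cocycles. Its
differential is zero, and we may divide the differential of $\cE$ by
$\eta$. The first two properties of $D$ follow because $\eta$ is not a
zero divisor. Finally, $D$ modulo $\m$ is the $\eta$-Bockstein of
$\cE/\rho\simeq\cB/\rho$. This is $\delta$ by Lemma~\ref{lem:delta}.
\end{proof}

In particular, $\cE/(\eta,\rho-1)$ is the algebra $H^*(K;\F_2)$. It has
the same dimension as $\cH$ in each degree.

Let $\cF$ be the minimal summand of the new complex $(\cE,D)$. It
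carries a product, and $\cF/\m=H(\cH,\delta)$ as an algebra. Since
$\eta$ is a unit in $R'\otimes\Q$, the ranks of the cohomology modules
of $(\cF,D)$ are the Betti numbers $b_p(K)$. In all types write
$N=N'\oplus N''$ as in the introduction.

\begin{proposition}\label{prop:F}
There is an isomorphism $(N'\otimes R'_{(2)},\theta)\cong(\cF,D)$ that
reduces to the identity of $H(\cH,\delta)$.
\end{proposition}

Outside type $E$ this is immediate. By Lemma~\ref{lem:count} the rank of
$\cF$ is at most the rank of its cohomology, so $D=0$ on $\cF$.

For the rest of the section $G$ has type $E$. In degrees at most four,
$\cH$ has the basis
\[
 1;\qquad X_2;\qquad X_3;\qquad\su,\ \sv;\qquad\sw,\ X_2Y_3 .
\]
Thus $\cE^3=\cF^3$ has rank two and $\cF^4$ has rank one. Lift
$\su,\sv,\sw$ to $\cF$, keeping the same names. Comparing weights gives
\[
 D\su=\kappa_1\rho\,\sw,\qquad D\sv=\kappa_2\eta\,\sw,\qquad
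 \kappa_1,\kappa_2\in\Z_{(2)} .
\]

\begin{lemma}\label{lem:k1}
The coefficient $\kappa_1$ is odd.
\end{lemma}

\begin{proof}
Let $\zeta\in H^1(K;\F_2)$ classify the double cover
$\widetilde K\to K$. The group $\widetilde K$ is simple and simply
connected. Its mod two Betti numbers in degrees $1,2,3$ are $0,0,1$,
while those of $K$ are $1,1,2$. The Gysin sequence shows that
multiplication by $\zeta$ is injective on $H^1$ and $H^2$. It then shows
that $H^3(K;\F_2)\to H^3(\widetilde K;\F_2)$ is onto, so multiplication
by $\zeta$ is injective on $H^3$ too. Hence
$\Sq^1\zeta^3=\zeta^4\neq0$.

At $(\rho,\eta)=(1,-2)$, the differential $\eta D$ sends $\su$ to
$-2\kappa_1\sw$ and $\sv$ to $4\kappa_2\sw$. If $\kappa_1$ were even,
$\Sq^1$ would vanish on $H^3(K;\F_2)$.
\end{proof}

\begin{lemma}\label{lem:k2}
The coefficient $\kappa_2$ is odd.
\end{lemma}

\begin{proof}
We work in the chain complex $\cC\otimes\F_2[\eta]$, with differential
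$\partial_0+\eta\partial_1$. By Proposition~\ref{prop:universal},
$\partial_0e_a=\sum_b\sum_i\lambda_i\xi_ie_b$, and $\partial_1e_a$ is
the sum of the $e_b$ for which $\lambda$ has even height.

Label the branch node of the Dynkin diagram $0$ and its neighbours
$1,2,3$. Write a reduced word in brackets for the corresponding $e_a$.
For distinct $i,j\in\{1,2,3\}$ put
\[
 \Gamma_{ij}=[0ij]+[i0j]+[j0i]+[ij0],\qquad
 \Gamma=\Gamma_{12}+\Gamma_{13}+\Gamma_{23}.
\]
Adding up the twelve deletions gives
\[
 \partial_0\Gamma_{ij}=\psi_i+\psi_j,\qquad
 \psi_i=(\xi_0+\xi_i)[0i]+\xi_0[i0].
\]
So $\partial_0\Gamma=0$. The chain $\Gamma$ is not a
$\partial_0$-boundary, since it involves no $\xi_i$.

Let $\{i,j,l\}=\{1,2,3\}$, and let $i'\neq0$ be a second neighbour of
$i$ when there is one. Then
\begin{gather*}
 \partial_1[l0ij]=[0ij],\qquad
 \partial_1[1230]=[120]+[130]+[230],\\
 \partial_1\bigl([i'i0j]+[j0i'i]\bigr)=[i0j]+[j0i].
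\end{gather*}
In type $E$ two of the three arms have length at least two. The last
relation is therefore available for each of the three pairs. Hence
$\Gamma$ is a $\partial_1$-boundary in the span of the $e_a$. In
particular it is a cycle for $\partial_0+\eta\partial_1$.

Now set $\eta=1$. The $\xi_i$ become idempotents, and the complex splits
into factors indexed by subsets $J\subset\{1,\dots,r\}$. The factor $J$
has basis $e_a$ and cover coefficients
$\sigma+\sum_{i\in J}\lambda_i$. For $J=\varnothing$ the differential is
$\partial_1$. If $i\in J$, the factor is acyclic. To see this, filter by
the length of the shorter element of the coset $\{a,as_i\}$. The cover
inside each coset has $\lambda=\alpha_i^\vee$ and $\sigma=0$, so its
coefficient is $1$. It follows that $\Gamma$ is a boundary at $\eta=1$.

Project $\Gamma$ to the dual of $\cE/\rho$. Its image has degree $3$ and
weight $3$, and is nonzero modulo $\eta$. So the image is the dual basis
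vector $\sv^*$. The boundaries in degree $3$ are generated by
$\kappa_2\eta^2\sv^*$. Hence $\kappa_2$ is odd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F} in type $E$]
After rescaling, $D\su=\rho\sw$ and $D\sv=\eta\sw$. Then $D\sw=0$,
because $D^2=0$. The list of the groups $K$ shows that
\begin{equation}\label{eq:betti}
 \sum_pb_p(K)s^p=(1+s^3)(1+s^7)\prod_{\sz}(1+s^{\deg\sz}).
\end{equation}

\emph{The first eight monomials.}
The products $\su\cdot\sw$ and $\sw\cdot\sv$ form a basis of $\cF^7$,
and
\[
 D(\su\cdot\sv)=\rho\,\sw\cdot\sv-\eta\,\su\cdot\sw\neq0 .
\]
Since $b_7(K)=1$, the operator $D$ vanishes on $\cF^7$. It vanishes on
$\cF^0$ and $\cF^{10}$, since these have rank one and
$b_0(K)=b_{10}(K)=1$. We obtain a subcomplex $Q\subset\cF$ on lifts of
the eight monomials in $\su,\sv,\sw$, with differential
\eqref{eq:theta}. Its cohomology is free of rank one in degrees $0$, $3$
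and $10$. In degree $7$ it is isomorphic to the ideal $\m$, and in
degree $4$ it is $\F_2\sw$. In particular its torsion is $\F_2\sw$.

\emph{The remaining generators.}
We lift the classes $\sz$ to cocycles, by induction on their degree $p$.
Multiplying $Q$ successively by the cocycles already found gives a
subcomplex
\[
 Q_{<p}\cong Q\otimes\Lambda(\sz:\deg\sz<p),
\]
whose basis is part of a basis of $\cF$. The classes $\sz$ have odd
degree, and all generators have degree at least $3$. So $\cF/Q_{<p}$
vanishes below degree $p$ and in degree $p+1$. In degree $p$ it is free
on the new classes $\sz$. By \eqref{eq:betti}, the rank of $H^p(\cF)$
exceeds that of $H^p(Q_{<p})$ by exactly the number of these classes.
Hence the connecting map $H^p(\cF/Q_{<p})\to H^{p+1}(Q_{<p})$ has
torsion image.

Let $\tilde\sz$ be any lift of a new class. Then $D\tilde\sz$ lies in
$\m Q_{<p}$ and represents a torsion class. The torsion of $H(Q_{<p})$
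has the $\F_2$-basis $\sw Z$, which remains independent modulo $\m$.
Thus $D\tilde\sz=De$ for some $e\in Q_{<p}$ of the same bidegree as
$\sz$. We may assume that $e$ involves only the monomials $\su Z$,
$\sv Z$ and $\su\sv Z$, since the other monomials are cocycles.

The cocycle $\tilde\sz-e$ lifts $\sz$ unless one of these monomials has
the bidegree of $\sz$. In \eqref{eq:z} the degrees coincide only twice,
both times for $E_7$. The monomial $\su\sv Y_5$ has degree $11$, but its
weight is $13$, whereas $X_{12}$ has weight $12$. The monomial
$\su\sv Y_9$ has the same bidegree $(15,17)$ as $X_8X_9$.

\emph{The ambiguity for $E_7$.}
We must exclude that $X_8X_9+\su\sv Y_9$ lifts to a cocycle. The Hopf
algebra $H^*(K;\F_2)$ has Poincar\'e polynomial $\prod(1+s^d)$, with
\[
 d\in\{1,2,4,8,3,5,7,9,11,13\}.
\]
By Borel's structure theorem \cite{Bor}, it is a tensor product of
algebras $\F_2[g]/(g^{2^j})$. The numbers $2^i\deg g$ with $i<j$ run
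through this list. So the generators with $g^2\neq0$ have degrees in
$\{1,2,4\}$, and the subalgebra they generate vanishes above degree
$15$. That subalgebra contains all squares. Hence every class of degree
$8$ has square zero. The same then holds for homogeneous elements of
degree $8$ in the free $\F_2[\rho]$-module $\cE/\eta$.

Let $X\in\cE/\eta$ lift $X_8$. Then $D(X\cdot DX)=(DX)^2=0$. So $X_8X_9$
lifts to a cocycle of $\cF/\eta$. The class $\su\sv Y_9$ does not: by
minimality, $D$ sends each of its lifts to $\rho\,\sv\sw Y_9$ modulo
$\rho^2$. Hence their sum does not lift either.

All the classes $\sz$ thus lift to cocycles. Their products with the
basis of $Q$ form a basis of $\cF$ in which $D=\theta$.
\end{proof}

\section{The integral model}\label{sec:integral}

Let $\cL=(N\otimes R',\ \eta\tilde\delta+\eta\theta)$. Its reduction
modulo $\m$ is $\cH$, with zero differential.

\begin{proposition}\label{prop:witt}
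There is a homotopy equivalence $\cL\to\cB$ over $R'$ that induces the
identity on $\cH=H(\cB/\m)$.
\end{proposition}

\begin{proof}
First localize at $2$. Project $N$ to $N'$ and apply
Proposition~\ref{prop:F}. This gives a chain map
\[
 (N\otimes R'_{(2)},\ \tilde\delta+\theta)\longrightarrow(\cE,D).
\]
Its reduction is an endomorphism of $(\cH,\delta)$ that is the identity
on cohomology, and so is homotopic to the identity. Lift the homotopy
and use it to correct the map. The reduction is then the identity of
$\cH$. Now multiply both differentials by $\eta$, include $\cE$ in
$\cB_{(2)}$, and clear an odd denominator. We obtain a chain map
$f:\cL\to\cB$ over $R'$ that induces the identity on $\cH$. By
Nakayama's lemma, every such map is an equivalence at $2$.

We may rescale a direct summand of $\cL$ by an odd integer, or add twice
a chain map to $f$, without changing the map on $\cH$. We use this
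freedom to make $f$ an equivalence away from $2$.

Weighted complexes over $R'[\frac12]$ are complexes over $\Z[\frac12]$,
by setting $\rho=1$. The cohomology of $\cB[\frac12]$ is the free module
$H^*(K;\Z[\frac12])$. The complex $\cL$ is a direct sum of pieces of
rank at most three. After inverting $2$, each piece is acyclic or has
cohomology free of rank one.

Fix a degree with nonzero cohomology, and let $\Phi$ be the matrix of
$f[\frac12]$ there, with columns indexed by the pieces. It is invertible
over $\Q$. Write $\det\Phi=2^em_0$ with $m_0$ an odd integer, and put
\[
 \Psi=\Phi\diag(m_0^{-1},1,\dots,1).
\]
Then $\Psi$ is a product of $\diag(2^e,1,\dots,1)$ and elementary
matrices over $\Q$. Since $\Z[\frac12]$ is $2$-adically dense in $\Q$,
the matrix $\Psi$ is a $2$-adic limit of matrices $\Phi'$ that are
invertible over $\Z[\frac12]$. It is also a limit of matrices
$\Phi\diag(m,1,\dots,1)$ with $m$ an odd integer. So we can make the
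entries of $\Phi'-\Phi\diag(m,1,\dots,1)$ lie in $2^c\Z$, for $c$ as
large as we wish.

Both complexes split over $\Z[\frac12]$. Hence each matrix unit in the
given degree, extended by zero in the other degrees, is induced by a
chain map over $R'[\frac12]$. For large $c$, the difference above is
therefore induced by twice a chain map over $R'$. We can thus replace
$\Phi$ by $\Phi'$, one degree at a time. The resulting map is a
quasi-isomorphism both at $2$ and away from $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the cochain complex over $R$ formed by $N\otimes R$ with the
differential \eqref{eq:model}, together with the summands
$\ell_\eps:R\to R$. It is a complex because $h\eta=0$. Over $\Z$ it
becomes the complex of Lemma~\ref{lem:milnor}. Over $R'$ it becomes the
sum of $\cL$ and a contractible complex.

Lemma~\ref{lem:milnor} and Proposition~\ref{prop:witt} give equivalences
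from these two specializations to those of
$\operatorname{Hom}_R(\cC,R)$. Their reductions to $\F_2$ agree on
cohomology, so they are homotopic. Lift the homotopy to $\Z$ and correct
the first equivalence, so that the reductions are equal. By
\eqref{eq:square}, the two maps now define a chain map over $R$. It is a
quasi-isomorphism by the five lemma, and hence a homotopy equivalence.

Transpose this equivalence. On each side the generator of weight zero
spans a direct summand $R$. In the model this summand is all of $H_0$.
Since $R$ is noetherian, the same holds in $\cC$. So the complementary
summands, which have positive weights, are homotopy equivalent. Passing
to sheaves and restoring the summand $\Z$ gives
$\CellC_*(G)\simeq\mathbf M\oplus\mathbf O$.

For the last assertion, discard $\Z$ and apply to all matrices the ring
homomorphism $K^{\mathrm{MW}}_*(k)\to\F_2[\eta]$ that kills $2$ and all
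symbols $(u)$. This preserves homotopy equivalences and makes
$\mathbf O$ contractible. A differential $hA_1+\eta A_2$ becomes
$\eta A_2$, so all torsion in its homology is killed by $\eta$. In type
$E$, however, the class $\sv^*$ generates a copy of
$\F_2[\eta]/\eta^2$.
\end{proof}

\section{The homology sheaves}\label{sec:homology}

We use the fibre product
\[
 \KMW n=\KM n\times_{\KM n/2}\I^n
\]
of \cite{Mor04,GSZ}; for characteristic two see \cite{Car}. Here $h$
acts as $(2,0)$. Up to sign, $\eta$ acts by zero on the first factor and
by the inclusion $\I^{n+1}\subset\I^n$ on the second. Consequently
\begin{equation}\label{eq:MW}
\begin{gathered}
 \KMW n[\eta]=h\KMW n\cong2\KM n,\qquad
 h\KMW n\cap\eta\KMW{n+1}=0,\\
 \KMW n/h=\I^n,\qquad\KMW n/\eta=\KM n .
\end{gathered}
\end{equation}
The element $\ell_\eps$ acts as the identity on the image of $\eta$, so
\[
 H_p(\mathbf O)=\bigoplus_{\ell,n}
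 (\KM n/\ell)^{o_\ell(p,n)}\oplus(\KM n[\ell])^{o_\ell(p-1,n)} .
\]

The transposes of $\beta$ and $\delta$ each define a flag
$\im\subset\ker$ in the dual of $\cH^{p,n}$. Any two flags have a common
adapted basis; choose one. For each of the two operators, call a basis
vector a \emph{boundary} if it lies in the image, \emph{free} if it lies
in the kernel but not in the image, and a \emph{source} otherwise.

\begin{corollary}\label{cor:homology}
For all types, $\CellH_p(G)=H_p(\mathbf M)\oplus H_p(\mathbf O)$.
Outside type $E$, for $p\geq1$ there is an exact sequence
\[
 0\longrightarrow\bigoplus_n(2\KM n/4\KM n)^{m(p+1,n)}\longrightarrow
 H_p(\mathbf M)\longrightarrow\bigoplus_e\mathbf S_e\longrightarrow0 .
\]
Here $m(p+1,n)$ counts the basis vectors of that bidegree which are
sources for both operators. The index $e$ runs over the basis vectors of
degree $p$. If $e$ has weight $n$, then $\mathbf S_e$ is given by
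\[
\begin{array}{lccc}
\toprule
 &\delta\text{-free}&\delta\text{-boundary}&\delta\text{-source}\\
\midrule
\beta\text{-free}&\KMW n&\KM n&2\KM n\\
\beta\text{-boundary}&\I^n&\KM n/2&0\\
\beta\text{-source}&\KMW n[h]&\KM n[2]&(2\KM n)[2]\\
\bottomrule
\end{array}
\]
\end{corollary}

\begin{proof}
Each operator maps the span of its sources isomorphically onto the span
of its boundaries. Lift these isomorphisms to invertible integer
matrices, and use the resulting split lifts in Theorem~\ref{thm:main}.
Write the differential as $\partial'+\partial''$, with $\partial'$ the
$h$-part and $\partial''$ the $\eta$-part.

By \eqref{eq:MW} the images of $\partial'$ and $\partial''$ intersect
trivially. So the cycles are $\ker\partial'\cap\ker\partial''$. Their
quotient by $\im\partial'\oplus\im\partial''$ splits over the basis, and
\eqref{eq:MW} gives the table. The remaining subsheaf is
\[
 \frac{\im\partial'\oplus\im\partial''}{\im(\partial'+\partial'')}
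 \cong\frac{\mathbf M_{p+1}}{\ker\partial'+\ker\partial''}.
\]
Only vectors that are sources for both operators contribute to it. Each
gives $\KMW n/(\KMW n[h]+h\KMW n)$, which multiplication by $h$
identifies with $2\KM n/4\KM n$.
\end{proof}

The next description applies in type $E$ as well.

\begin{corollary}\label{cor:MV}
Let $\varphi_p$ be the difference of the two reduction maps
\[
 H_p(\mathbf M/\eta)\oplus H_p(\mathbf M/h)\longrightarrow
 \bigoplus_n\operatorname{Hom}(\cH^{p,n},\KM n/2).
\]
For $p\geq1$ there is an exact sequence
\[
 0\longrightarrow\coker\varphi_{p+1}\longrightarrow H_p(\mathbf M)
 \longrightarrow\ker\varphi_p\longrightarrow0 .
\]
In positive degrees, $\mathbf M/\eta$ is a sum of complexes $\KM n$ and
$2:\KM n\to\KM n$. The complex $\mathbf M/h$ is a sum of complexes
$\I^n$ and $\I^{n+1}\hookrightarrow\I^n$ and, in type $E$, of one shifted
copy of each of
\begin{align*}
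 \I^{n+2}&\longrightarrow\I^{n+2}\oplus\I^n,&x&\longmapsto(2x,x),\\
 \I^{n+2}\oplus\I^n&\longrightarrow\I^n,&(x,y)&\longmapsto x+2y
\end{align*}
for every monomial $Z$. Here $n$ is the weight of $\sv Z$ in the first
line and of $\su\sv Z$ in the second.
\end{corollary}

\begin{proof}
The fibre product gives a short exact sequence of complexes in positive
degrees. Its last term $\mathbf M/(\eta,h)$ has zero differential. The
decompositions follow from Lemma~\ref{lem:lifts} and \eqref{eq:theta},
since $\eta\rho=-2$ modulo $h$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Types $A$ and $C$]
For $Sp_{2m}$ the model has zero differential. In positive degree $p$,
the multiplicity of $\KMW n$ is the coefficient of $s^py^n$ in $P_0$.

For $SL_m$, let $\sum f_{p,n}s^py^n$ be
$\prod_{2\leq2j<m}(1+s^{4j-1}y^{4j+1})$, multiplied by $1+s^{m-1}y^m$ if
$m$ is even. Define $g_{p,n}$ by
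$P_0=\sum f_{p,n}s^py^n+(1+sy)\sum g_{p,n}s^py^n$. For $p\geq1$,
\[
 \CellH_p(SL_m)\cong\bigoplus_n(\KMW n)^{f_{p,n}}\oplus
 (\KM n)^{g_{p,n}}\oplus(2\KM n)^{g_{p-1,n-1}} .
\]
\end{example}

\begin{example}[$G_2$ and $F_4$]
For $G_2$ the model is the sum of $\Z$ in degree $0$, of $\KMW8$ in
degree $6$, and of the two complexes
\[
 \KMW2\xleftarrow{\ \eta\ }\KMW3\xleftarrow{\ h\ }\KMW3,\qquad
 \KMW5\xleftarrow{\ h\ }\KMW5\xleftarrow{\ \eta\ }\KMW6
\]
in degrees $1,2,3$ and $3,4,5$. This gives the list in the introduction.

For $F_4$, the complex $\mathbf M$ consists of four copies of this
model, shifted in bidegree by $(0,0)$, $(7,8)$, $(11,12)$ and $(18,20)$.
In the last three copies, $\Z$ is replaced by the Milnor--Witt sheaf of
the corresponding weight. The summands of order three are counted by
\[
 (s^3y^4+s^7y^8)(1+sy^2)(1+s^5y^6)(1+s^7y^8).
\]
\end{example}

\begin{example}[Low degrees]
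In type $C$, including $SL_2$, there is no class $X_3$ and
$\CellH_1=\KMW2$. In all other types $\delta X_2=X_3$, so
$\CellH_1=\KM2$. This recovers the computation of Morel and Sawant.

Since $\beta X_3=Y_3\neq0$ outside types $A$ and $C$,
\[
 \CellH_2(G)\cong
 \begin{cases}2\KM3,&G=SL_m,\ m\geq3,\\0,&\text{otherwise.}\end{cases}
\]
The operator $\theta$ first appears in degree three. For $E_6$, $E_7$
and $E_8$,
\[
 \CellH_3(G)\cong\KM4/3\ \oplus\
 \coker\bigl(\I^5\xrightarrow{\ (2,\iota)\ }\I^5\oplus\KMW3[h]\bigr),
\]
where $\iota$ is the inclusion $\I^5\cong\eta^2\KMW5\subset\KMW3[h]$.
\end{example}

\begin{thebibliography}{HMW}

\bibitem[Bor]{Bor}
A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et
des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math.
\textbf{57} (1953), 115--207.

\bibitem[BH]{BH}
A.~Borel and A.~Haefliger, \emph{La classe d'homologie fondamentale d'un
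espace analytique}, Bull. Soc. Math. France \textbf{89} (1961), 461--513.

\bibitem[Car]{Car}
R.~Carlier, \emph{Milnor--Witt K-theory and Witt K-theory of a field},
arXiv:2306.16985.

\bibitem[DZ]{DZ}
H.~Duan and X.~Zhao, \emph{Schubert calculus and the Hopf algebra
structures of exceptional Lie groups}, arXiv:0903.4501.

\bibitem[GSZ]{GSZ}
S.~Gille, S.~Scully and C.~Zhong, \emph{Milnor--Witt $K$-groups of local
rings}, arXiv:1501.07631.

\bibitem[HMW]{HMW}
T.~Hudson, \'A.~K.~Matszangosz and M.~Wendt, \emph{Chow--Witt rings and
topology of flag varieties}, arXiv:2302.11003.

\bibitem[IKT]{IKT}
K.~Ishitoya, A.~Kono and H.~Toda, \emph{Hopf algebra structure of mod 2
cohomology of simple Lie groups}, Publ. Res. Inst. Math. Sci.
\textbf{12} (1976), 141--167.

\bibitem[Kac]{Kac}
V.~G.~Kac, \emph{Torsion in cohomology of compact Lie groups and Chow
rings of reductive algebraic groups}, Invent. Math. \textbf{80} (1985),
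69--79.

\bibitem[KO]{KO}
D.~Kishimoto and A.~Ohsita, \emph{$KO$-theory of exceptional flag
manifolds}, Kyoto J. Math. \textbf{53} (2013).

\bibitem[LL1]{LL}
H.~Liu and T.~Liu, \emph{Torus-enriched motivic Bruhat complexes and
maximal compact groups}, arXiv:2608.00535.

\bibitem[LL2]{LLflag}
H.~Liu and T.~Liu, \emph{Cellular $\A^1$-homology from Bruhat boundary
matrices of split semisimple flag varieties}, arXiv:2607.02985.

\bibitem[Mo1]{Mor04}
F.~Morel, \emph{Sur les puissances de l'id\'eal fondamental de l'anneau
de Witt}, Comment. Math. Helv. \textbf{79} (2004), 689--703.

\bibitem[Mo2]{Mor12}
F.~Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes
in Math. 2052, Springer, 2012.

\bibitem[MS]{MS}
F.~Morel and A.~Sawant, \emph{Cellular $\A^1$-homology and the motivic
version of Matsumoto's theorem}, Adv. Math. \textbf{434} (2023);
arXiv:2007.14770.

\bibitem[MV]{MV}
F.~Morel and V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes},
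Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem[Pe1]{Peng1}
K.~Peng, \emph{Milnor--Witt motivic cohomology and linear algebraic
groups}, arXiv:2306.05260.

\bibitem[Pe2]{Peng2}
K.~Peng, \emph{Milnor--Witt motivic decomposition of Stiefel varieties},
arXiv:2412.13747.

\bibitem[Yag]{Yag}
N.~Yagita, \emph{Witt groups of algebraic groups}, Publ. Res. Inst.
Math. Sci. \textbf{50} (2014).

\bibitem[Yan]{Yang}
N.~Yang, \emph{Split Milnor--Witt motives and its applications to fiber
bundles}, arXiv:2011.00833.

\end{thebibliography}

\end{document}
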